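# A sharp convergence threshold for the double-proximal d.c. algorithm with Nesterov momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banert and Boţ proved that bounded iterates of their double-proximal gradient algorithm converge under the Kurdyka–Łojasiewicz (KŁ) property. We prove a convergence theorem that contains theirs and allows unbounded step sizes and momentum tending to one, without restarts or line search. We also show that it is sharp. With Nesterov's momentum, the dual iterates have finite length for every KŁ function, and the primal iterates have finite length when the KŁ exponent is below 3/4. At exponent 3/4 they can circle forever, even for a convex polynomial objective on a compact convex subset of $\mathbb R^4$. For momentum $1-n^{-p}$ with $0<p<1$, the exact threshold is $(2+p)/(2+2p)$.

## 1. Setting and previous results

Let $\mathcal H,\mathcal G$ be Euclidean spaces and let $K:\mathcal H\to\mathcal G$ be linear. Let $g,h$ be proper, convex and lower semicontinuous, and let $\varphi$ be convex with $L$-Lipschitz gradient, $L\ge0$. The problem of minimizing $g+\varphi-h\circ K$ has the primal-dual objective
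$$\Phi(x,y)=g(x)+\varphi(x)+h^*(y)-\langle y,Kx\rangle. \tag{1}$$
Its limiting subdifferential is
$$\partial\Phi(x,y)=\big(\partial g(x)+\nabla\varphi(x)-K^*y\big)\times\big(\partial h^*(y)-Kx\big), \tag{2}$$
which has closed graph. A point $z$ is *critical* if $0\in\partial\Phi(z)$.

We call $\Phi$ a *KŁ function* if each $\bar z\in\operatorname{dom}\partial\Phi$ admits $\eta>0$ and a *desingularizing function* $\vartheta$ such that
$$\vartheta'(\Phi(z)-\Phi(\bar z))\operatorname{dist}(0,\partial\Phi(z))\ge1$$
for all $z$ near $\bar z$ with $0<\Phi(z)-\Phi(\bar z)<\eta$. Here $\vartheta$ is concave and continuous on $[0,\eta)$ and $C^1$ on $(0,\eta)$, with $\vartheta(0)=0$ and $\vartheta'>0$. We say that $\Phi$ has *exponent* $\theta\in[0,1)$ if $\vartheta$ can always be taken to be a multiple of $t^{1-\theta}$. It then has every larger exponent too.

We study the iteration
$$\begin{aligned}
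u_n&=x_n+a_n(x_n-x_{n-1}),\\
x_{n+1}&=\operatorname{Prox}_{\gamma_ng}\big(u_n+\gamma_nK^*y_n-\gamma_n\nabla\varphi(u_n)\big),\\
y_{n+1}&=\operatorname{Prox}_{\mu_nh^*}(y_n+\mu_nKx_{n+1}).
\end{aligned}\tag{3}$$
We allow $\mu_n=\infty$. In that case $y_{n+1}$ is any element of $\partial h(Kx_{n+1})$, which is assumed nonempty. A *run* is a sequence $(x_n,y_n)$ generated by (3). Nesterov's coefficients, as used in FISTA, satisfy $n(1-a_n)\to3$.

**No momentum.** For $a_n=0$, (3) is the algorithm of Banert and Boţ. Their main theorem [4, Theorem 1] states that a bounded run converges to a critical point if $\Phi$ is a KŁ function bounded below and $(\gamma_n,\mu_n)$ stays in a compact subset of $(0,1/L)\times(0,\infty)$. Their proof also works with $2/L$ in place of $1/L$. Boundedness is omitted from the preprint's statement, but its proof uses it, and $g(x)=e^x$, $\varphi=h=0$ shows that it is needed.

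**Momentum bounded away from one.** For $K=I$, $\mu_n=\infty$ and $\gamma_n=1/L$, (3) is the method pDCA$_e$ of Wen, Chen and Pong [19]. They proved convergence for smooth $h$ under a KŁ assumption, and Liu, Pong and Takeda [14] removed the smoothness. Both results require $\sup a_n<1$, so Nesterov's coefficients have to be restarted. Later extensions, such as [16, 20], retain a uniform sufficient decrease by restricting the momentum or by a line search.

**Momentum tending to one.** For $h=0$ the problem is convex and (3) includes FISTA. Its iterates converge, by Chambolle and Dossal [9] for modified coefficients, and by Jang and Ryu [11] and Boţ, Fadili and Nguyen [7] for Nesterov's own. Rates under error bounds and growth conditions appear in [3, 13]. Ryu [18] showed that the corresponding convex flow can have infinite length. For nonconvex potentials, Haraux and Jendoubi [10] treated a differential equation whose damping decays sufficiently slowly.

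I know of no earlier convergence theorem or counterexample for the general d.c. iteration (3) with unrestarted Nesterov momentum.

## 2. Results

Our step-size assumption is the following.

**(S)** We have $a_n\ge0$, $\gamma_n\ge\underline\gamma$ and $\mu_n\ge\underline\mu$, where $\underline\gamma,\underline\mu\in(0,\infty)$. Moreover, either $\gamma_nL\le1$ for all $n$, or $a_n\equiv0$ and $\sup_n\gamma_nL<2$.

Put
$$b_n=a_n\sqrt{\gamma_{n-1}/\gamma_n},\qquad \alpha=\liminf_{n\to\infty}n(1-b_n).$$
For constant steps, $b_n=a_n$, and Nesterov's coefficients give $\alpha=3$. If $\sup b_n<1$, then $\alpha=\infty$. The parameters need not be monotone and may depend on the iterates.

**Theorem 1 (convergence).** *Assume (S), let $\Phi$ be a KŁ function, and consider a bounded run.*

*(a) If $\alpha>1/2$, every cluster point of $(x_n,y_{n-1})$ is critical. If also $\sup\mu_n<\infty$, then $\sum\|y_{n+1}-y_n\|<\infty$. In that case every cluster point of $(x_n)$ minimizes $g+\varphi-\langle K^*\bar y,\cdot\rangle$, where $\bar y=\lim y_n$. In particular, $(x_n)$ then converges if $g+\varphi$ is strictly convex.*

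*(b) Let $\tau:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\tau(m)/m$ nonincreasing. Suppose that $\alpha>1$ and $\gamma_{n-1}/(1-b_n)=O(\tau(n))$. Suppose that each critical point has a desingularizing function satisfying, for some $t_0>0$,*
$$\int_0^{t_0}\vartheta'(t)\sqrt{\tau\big(t\,\vartheta'(t)^2\big)}\,dt<\infty. \tag{4}$$
*Then $\sum\|x_{n+1}-x_n\|<\infty$. With $\bar x=\lim x_n$, the point $(\bar x,\bar y)$ is critical for each cluster point $\bar y$ of $(y_n)$.*

*(c) Suppose that $\Phi$ has exponent $\theta$ and $\gamma_{n-1}/(1-b_n)=O(n^p)$ with $p\in[0,1]$. If $1+p<\nu<2\alpha$ and $(2\theta-1)\nu\le1$, then $(x_n)$ converges and*
$$\|x_n-\bar x\|=O\big(n^{-(\nu-1-p)/2}\big).$$
*If also $\sup\mu_n<\infty$, then $\|y_n-\bar y\|=O(n^{-(\nu-1)/2})$.*

For $\tau\equiv1$, condition (4) always holds. Thus (a) and (b) contain the theorem of Banert and Boţ, including the range up to $2/L$. Taking $p=0$ and $\nu=1/(2\theta-1)$ in (c) recovers their sublinear rate.

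For $\tau(m)=m^p$ and exponent $\theta$, the integrand in (4) is a multiple of $t^{-\theta-p(2\theta-1)/2}$. So (4) becomes
$$\theta<\theta_p:=\frac{2+p}{2+2p}.$$
The next theorem shows that convergence fails already at equality.

**Theorem 2 (divergence).** *Let $p\in(0,1]$, $\mu\in(0,\infty]$ and $\underline\gamma,M>0$. There are a problem with $\mathcal H=\mathcal G=\mathbb R^4$, $K=I$, $\varphi=0$, and a nonempty open set $\mathcal O\subset\operatorname{dom}g$, with the following properties.*

*(i) The set $\operatorname{dom}g$ is compact, $h$ is finite everywhere and real-analytic near $\operatorname{dom}g$, and $g-h$ is convex. The data are semialgebraic if $p$ is rational. For $p=1$, the objective $g-h$ is a polynomial on its domain.*

*(ii) The function $\Phi$ has bounded sublevel sets and exponent $\theta_p$.*

*(iii) Suppose that for all $n\ge0$*
$$\mu_n=\mu,\qquad\gamma_n\ge\underline\gamma,\qquad a_n\in[0,1],\qquad\frac{1-a_n}{\gamma_n}\le\frac M{(n+1)^p}. \tag{5}$$
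*Then every run with $x_{-1}=x_0\in\mathcal O$ and $y_0=\nabla h(x_0)$ is bounded, and $(x_n)$ does not converge.*

The two theorems immediately give an exact criterion.

**Corollary 3.** *Fix $\gamma_n\equiv\gamma>0$ and $\mu_n\equiv\mu\in(0,\infty]$. Let $a_n\in[0,1]$ satisfy $1-a_n\sim An^{-p}$, where $p\in(0,1]$, $A>0$, and $A>1$ if $p=1$. The following are equivalent:*

- *$(x_n)$ converges for every bounded run on every problem with $L\le1/\gamma$ and exponent $\theta$;*
- *$\theta<\theta_p$.*

*For Nesterov's coefficients the condition is $\theta<3/4$. The same equivalence holds for the original algorithm ($a_n=0$) with $\gamma_n=(n+1)^p$, on problems with $\varphi=0$.*

The case $\mu=\infty$ determines when the restart in pDCA$_e$ can be dropped. Section 5 shows that $\alpha>1$ cannot be weakened to $\alpha\ge1$. Here are two further consequences for constant steps with $\gamma L\le1$.

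- **Piecewise linear-quadratic data.** If $g,\varphi,h$ are piecewise linear-quadratic, so is $\Phi$ [17, Theorem 11.14], and such functions have exponent $1/2$ [12, Section 5]. This covers the SCAD and Zhang imaging models of [4]. With Nesterov's coefficients, every bounded run satisfies $\|x_n-\bar x\|=O(n^{-2+\epsilon})$ for all $\epsilon>0$.
- **Semialgebraic data.** Here $\Phi$ has a power desingularizing function at each point [2]. Hence $a_n=1-1/\log(n+3)$ makes $(x_n)$ converge for every bounded run. By Theorem 2, every schedule in $[0,1]$ with $1-a_n=O(n^{-p})$, $p>0$, fails on some semialgebraic problem.

## 3. Proof of Theorem 1

The usual KŁ argument bounds a subgradient by the last steps. The coefficient of those steps in the energy decrease is proportional to $1-b_n^2$, which may now tend to zero. We therefore keep a second decrease term whose coefficient does not vanish. For convex problems with an error bound, a related idea appears in [13].

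Write $d_n=x_n-x_{n-1}$ and $\Phi_n=\Phi(x_n,y_n)$. The value $\Phi_n$ is finite for $n\ge1$.

**Lemma 4.** *Under (S) there are constants $c,C>0$, numbers $s_n\ge0$ and points $\hat z_n=(x_n,\hat y_n)$ such that, with $k_n=c\|d_n\|^2/\gamma_{n-1}$ and for $n\ge2$,*
$$\Phi_{n+1}+k_{n+1}+s_{n+1}^2\le\Phi_n+b_n^2k_n, \tag{6}$$
$$\Phi_n\le\Phi(\hat z_n)\le\Phi_n+s_n^2, \tag{7}$$
$$\operatorname{dist}(0,\partial\Phi(\hat z_n))+\|\hat y_n-y_{n-1}\|\le Cs_n. \tag{8}$$
*Moreover, $\|y_n-y_{n-1}\|^2\le\mu_{n-1}s_n^2$ whenever $\mu_{n-1}<\infty$.*

*Proof.* The primal update gives
$$w_{n+1}:=\frac{u_n-x_{n+1}}{\gamma_n}+\nabla\varphi(x_{n+1})-\nabla\varphi(u_n)\in\partial g(x_{n+1})+\nabla\varphi(x_{n+1})-K^*y_n.$$
We claim that for some $c>0$
$$\Phi(x_{n+1},y_n)+k_{n+1}+c\gamma_n\|w_{n+1}\|^2\le\Phi_n+b_n^2k_n. \tag{9}$$

Suppose first that $\gamma_nL\le1$ for all $n$. Then $\chi=\|\cdot\|^2/(2\gamma_n)-\varphi$ is convex with $1/\gamma_n$-Lipschitz gradient. By [15, Theorem 2.1.5],
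$$\chi(x)-\chi(u)-\langle\nabla\chi(u),x-u\rangle\ge\tfrac{\gamma_n}2\|\nabla\chi(x)-\nabla\chi(u)\|^2.$$
Take $x=x_{n+1}$ and $u=u_n$, and use $\varphi(u_n)+\langle\nabla\varphi(u_n),x_n-u_n\rangle\le\varphi(x_n)$. This gives
$$\varphi(x_{n+1})\le\varphi(x_n)+\langle\nabla\varphi(u_n),d_{n+1}\rangle+\frac{\|x_{n+1}-u_n\|^2}{2\gamma_n}-\frac{\gamma_n}2\|w_{n+1}\|^2.$$
Add the subgradient inequality
$$g(x_{n+1})\le g(x_n)+\Big\langle\frac{u_n-x_{n+1}}{\gamma_n}+K^*y_n-\nabla\varphi(u_n),\,d_{n+1}\Big\rangle.$$
Since $\|x_{n+1}-u_n\|^2+2\langle u_n-x_{n+1},d_{n+1}\rangle=a_n^2\|d_n\|^2-\|d_{n+1}\|^2$, we obtain (9) with $c=1/2$.

In the second case of (S), the same subgradient inequality and the descent lemma give
$$\Phi(x_{n+1},y_n)\le\Phi_n-(1-\gamma_nL/2)\|d_{n+1}\|^2/\gamma_n.$$
Also $\|w_{n+1}\|\le3\|d_{n+1}\|/\gamma_n$. So (9) holds with $c=(1-\sup_n\gamma_nL/2)/10$.

For the dual update, let $\Psi=\Phi(x_n,\cdot)$. Then $y_n=\operatorname{Prox}_{\mu_{n-1}\Psi}(y_{n-1})$, or $y_n$ minimizes $\Psi$ if $\mu_{n-1}=\infty$. Put $\hat y_n=\operatorname{Prox}_{\underline\mu\Psi}(y_{n-1})$. The subgradient inequality gives
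$$\Psi(y_n)+\frac{\|y_n-y_{n-1}\|^2}{\mu_{n-1}}\le\Psi(y_{n-1}),\qquad \Psi(\hat y_n)+\frac{\|\hat y_n-y_{n-1}\|^2}{\underline\mu}\le\Psi(y_{n-1}).$$
We also have $\Psi(y_n)\le\Psi(\hat y_n)$. This is clear if $\mu_{n-1}\in\{\underline\mu,\infty\}$. Otherwise, test each proximal problem at the solution of the other and add, which gives $(\mu_{n-1}-\underline\mu)(\Psi(y_n)-\Psi(\hat y_n))\le0$.

Define
$$s_n^2=c\gamma_{n-1}\|w_n\|^2+\Psi(y_{n-1})-\Psi(y_n).$$
Then (6), (7) and the last assertion follow. Moreover $\|\hat y_n-y_{n-1}\|^2\le\underline\mu s_n^2$ and $c\underline\gamma\|w_n\|^2\le s_n^2$. By (2),
$$\big(w_n+K^*(y_{n-1}-\hat y_n),\ (y_{n-1}-\hat y_n)/\underline\mu\big)\in\partial\Phi(\hat z_n),$$
which proves (8). ∎

We now prove Theorem 1. In all three parts $\alpha>1/2$. Fix $\sigma\in(1,2\alpha)$, with $\sigma>2$ in part (b) and $\sigma>\nu$ in part (c). All indices below are sufficiently large. In particular, $b_n^2\le1-\sigma/n$ and $n\ge2\sigma$.

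**Step 1: the KŁ inequality along the run.** By (6), $\Phi_n+k_n$ is nonincreasing. It is bounded below because the run is bounded and $\Phi$ is proper and lower semicontinuous. Let $\Phi_*$ be its limit, and set
$$P_n=\Phi_n-\Phi_*,\qquad E_n=P_n+k_n.$$
Then $E_n\downarrow0$ and $s_n\to0$. Note that $P_n$ may be negative. By (8), the sequence $(\hat z_n)$ is bounded and its cluster points are critical. They are also the cluster points of $(x_n,y_{n-1})$, which proves the first claim of (a).

Suppose that $J=\{n:P_n>0\}$ is infinite. For $n\in J$, (7) gives
$$0<P_n\le\Phi(\hat z_n)-\Phi_*\le E_n+s_n^2\to0.$$
Let $\bar z$ be a cluster point of $(\hat z_n)_{n\in J}$. Lower semicontinuity gives $\Phi(\bar z)\le\Phi_*$. Since $\Phi+\frac{\|K\|}2\|\cdot\|^2$ is convex, (8) gives
$$\Phi(\bar z)\ge\Phi(\hat z_n)-Cs_n\|\bar z-\hat z_n\|-\tfrac{\|K\|}2\|\bar z-\hat z_n\|^2.$$
Hence $\Phi(\bar z)=\Phi_*$.

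As in [6, Lemma 6], cover the compact set of these cluster points by finitely many KŁ neighbourhoods, with desingularizing functions $\vartheta_i$. In parts (b) and (c), use the functions provided by the hypotheses. On a small interval $(0,\eta]$ put $\Theta=\max_i\vartheta_i'$. This function is nonincreasing, so
$$C\,\Theta(P_n)\,s_n\ge1\qquad\text{for large }n\in J. \tag{10}$$
The function $\Theta$ is integrable. In part (b), condition (4) holds with $\Theta$ in place of $\vartheta'$, because the new integrand is the maximum of finitely many integrable ones.

With $c_1=1/(2\sigma C^2)$ and $\sup\emptyset=0$, define the nonincreasing function
$$\rho(m)=\sup\{t\in(0,\eta]:t\,\Theta(t)^2\ge c_1m\}.$$
If $J$ is finite, put $\rho\equiv0$.

**Step 2: a linear recursion.** Let $W_n=P_n+(1-\sigma/n)k_n$. By (6),
$$0\le E_{n+1}+s_{n+1}^2\le W_n. \tag{11}$$
Therefore
$$W_n=\Big(1-\frac\sigma n\Big)E_n+\frac\sigma nP_n\le\Big(1-\frac\sigma n\Big)W_{n-1}+\frac\sigma nP_n-\frac{s_n^2}2.$$
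If $\sigma P_n/n>s_n^2/2$, then $n\in J$, and (10) gives $P_n\Theta(P_n)^2\ge c_1n$. Thus $P_n\le\rho(n)$. In either case,
$$W_n\le\Big(1-\frac\sigma n\Big)W_{n-1}+\frac\sigma n\rho(n). \tag{12}$$
Iterating over $I_j=\{n:2^j<n\le2^{j+1}\}$ yields
$$W_{2^{j+1}}\le\pi_jW_{2^j}+\rho(2^j),\qquad\pi_j=\prod_{n\in I_j}\Big(1-\frac\sigma n\Big)\longrightarrow2^{-\sigma}. \tag{13}$$

**Step 3: summability in parts (a) and (b).** Let $f(m)=\sqrt{m\tau(m)}$, taking $\tau\equiv1$ in part (a). Then $f$ is increasing, $f(m)/m$ is nonincreasing, and $\sqrt2f(m)\le f(2m)\le2f(m)$. We claim that
$$\sum_jf(2^j)\sqrt{\rho(2^j)}<\infty. \tag{14}$$
We may assume that $J$ is infinite. Put $t_i=2^{-i}\eta$ and $m_i=t_i\Theta(t_{i+1})^2$. If $\rho(2^j)\in(t_{i+1},t_i]$, then $c_12^j\le m_i$. Since $f(2^j)$ grows geometrically, all such $j$ together contribute at most $C'\sqrt{t_i}\,f(m_i)$ to (14), with $C'$ independent of $i$.

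For $t\in[t_{i+2},t_{i+1}]$ we have $t\Theta(t)^2\ge m_i/4$. Hence
$$\sqrt{t_i}\,f(m_i)\le16\int_{t_{i+2}}^{t_{i+1}}\frac{f(t\Theta(t)^2)}{\sqrt t}\,dt=16\int_{t_{i+2}}^{t_{i+1}}\Theta(t)\sqrt{\tau(t\Theta(t)^2)}\,dt.$$
Summing over $i$ proves (14).

Let $G_j=f(2^j)\sqrt{W_{2^j}}$. By (13),
$$G_{j+1}\le\frac{f(2^{j+1})}{f(2^j)}\sqrt{\pi_j}\;G_j+2f(2^j)\sqrt{\rho(2^j)}.$$
The upper limit of the coefficient of $G_j$ is $2^{(1-\sigma)/2}<1$ in part (a), and at most $2^{1-\sigma/2}<1$ in part (b). So (14) gives $\sum G_j<\infty$.

**Step 4: lengths and rates.** By (6) and (11),
$$\sum_{n\in I_j}\Big(c\,\frac{1-b_n}{\gamma_{n-1}}\|d_n\|^2+s_{n+1}^2\Big)\le E_{2^j+1}\le W_{2^j}.$$
The Cauchy–Schwarz inequality gives
$$\sum_{n\in I_j}s_{n+1}\le\sqrt{2^jW_{2^j}},\qquad\sum_{n\in I_j}\|d_n\|=O\Big(\sqrt{2^j\tau(2^j)W_{2^j}}\Big), \tag{15}$$
where the second bound holds whenever $\gamma_{n-1}/(1-b_n)=O(\tau(n))$.

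In part (a), Step 3 now gives $\sum s_n<\infty$. If $(\mu_n)$ is bounded, Lemma 4 shows that $(y_n)$ has finite length. For each cluster point $\bar x$ of $(x_n)$, the point $(\bar x,\bar y)$ is critical, so $K^*\bar y\in\partial(g+\varphi)(\bar x)$. This proves (a).

In part (b), Step 3 gives $\sum\|d_n\|<\infty$, and criticality follows from Step 1.

In part (c), either $\rho\equiv0$ or $\Theta(t)$ is a multiple of $t^{-\theta}$. If $\theta\le1/2$, then $\rho(m)=0$ for large $m$. If $\theta>1/2$, then $\rho(m)=O(m^{-1/(2\theta-1)})$. In all cases $\rho(m)=O(m^{-\nu})$. Since $\sigma>\nu$, (13) gives $W_{2^j}=O(2^{-\nu j})$. Summing the tails of (15) with $\tau(m)=m^p$ gives both rates. ∎

## 4. Proof of Theorem 2

The idea is that, when the friction $(1-a_n)/\gamma_n$ is weak, the iterates follow the gradient flow of $g-h$ in the metric $\nabla^2h$. We choose a metric that degenerates on the solution set and makes this flow spiral. The spiralling examples in [1, 5] are not semialgebraic. Our use of local Hessian norms is borrowed from the theory of self-concordant functions [15, Chapter 4].

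Auxiliary notation in this section is independent of Section 3, except that $d_n=x_n-x_{n-1}$. Put
$$k=2+2/p\ge4,\qquad m=1/\mu\in[0,\infty),$$
so that $\theta_p=1-1/k$. We choose a large constant $c\ge15$, and then small constants $\delta,\kappa,\varepsilon$, in this order. None of them depends on the particular sequences in (5) or on $x_0\in\mathcal O$.

### 4.1 The problem, and proof of (i) and (ii)

Identify $\mathbb R^4$ with $\mathbb C^2$, write $x=(\xi,r)$, and use $\langle u,v\rangle=\operatorname{Re}(u\bar v)$ on $\mathbb C$. The real-linear map
$$\Sigma_\xi u=(c-|\xi|^2)u+\xi\bar u$$
is symmetric, with eigenvalues $c-|\xi|^2\pm|\xi|$. These exceed $3$ when $|\xi|<3$. On that region define
$$\omega=\Sigma_\xi^{-1}r,\qquad h_0(\xi,r)=\tfrac12\langle\omega,r\rangle.$$
On all of $\mathbb R^4$ define
$$h(\xi,r)=\kappa\max_{|u|\le1}\big\{\langle u,r\rangle-\tfrac12\langle\Sigma_\xi u,u\rangle\big\}.$$
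Each function in the maximum is convex in $(\xi,r)$. So $h$ is finite, convex and semialgebraic. On $U=\{|\xi|<3,\ |r|<2\}$ the maximizer is $u=\omega$. Thus $h=\kappa h_0$ on $U$, and $h$ is analytic there.

Let $X=\{|\xi|\le2,\ |r|\le1\}$, with indicator function $\iota_X$, and put
$$Q=36|r|^2+|\xi\bar r-ir|^2,\qquad F=Q^{k/2},\qquad g=h+\kappa\varepsilon F+\iota_X.$$
On $X$, half the second derivative of $Q$ in a direction $(\dot\xi,\dot r)$ equals
$$36|\dot r|^2+\big|\dot\xi\bar r+\xi\bar{\dot r}-i\dot r\big|^2+2\big\langle\xi\bar r-ir,\ \dot\xi\bar{\dot r}\big\rangle.$$
Since $|\xi\bar u-iu|\le3|u|$, this is at least $(|r||\dot\xi|-6|\dot r|)^2$. So $Q$ and $F$ are convex on $X$. This proves (i).

The sublevel sets of $\Phi$ are bounded because $X$ is compact and $h^*$ is supercoercive. Also $\Phi\ge0$, by Young's inequality.

Let $(x^*,y^*)\in\partial\Phi(x,y)$ have norm $s\le1/2$. By (2),
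$$y=\nabla h(x+y^*),\qquad x^*=\nabla h(x)-y+\kappa\varepsilon\nabla F(x)+v,$$
where $v$ is normal to $X$ at $x$. The points $x$ and $x+y^*$ lie in a fixed compact convex subset of $U$. Therefore
$$h(x)+h^*(y)-\langle x,y\rangle=O(s^2),\qquad\|\kappa\varepsilon\nabla F(x)+v\|=O(s).$$
Pair the last vector with $(0,r)$. We have $\langle v,(0,r)\rangle\ge0$ and $\langle\nabla F,(0,r)\rangle=kF$. So $F=O(s|r|)=O(sF^{1/k})$, and hence $\Phi(x,y)=O(s^{k/(k-1)})$.

Thus $\min\{1,\Phi\}^{1-1/k}\le C\operatorname{dist}(0,\partial\Phi)$ on $\operatorname{dom}\partial\Phi$, for some $C$. Since $\Phi\ge0$, this proves (ii).

### 4.2 A spiralling vector field

On $D=\{|\xi|<3,\ r\ne0\}$ use the coordinates $(\xi,\omega)$, and write
$$\omega=e^w,\qquad w=\ell+i\phi,\qquad\zeta=\xi e^{-2i\phi},\qquad\sigma=c-|\zeta|^2.$$
The angle $\phi$ is defined locally and is continued along paths.

We have $\nabla h_0=(|\omega|^2\xi-\omega^2/2,\ \omega)$. For a tangent vector $v=(\dot\xi,\dot r)$, differentiating $r=\Sigma_\xi\omega$ gives
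$$\dot r=\Sigma_\xi\dot\omega-2\langle\xi,\dot\xi\rangle\omega+\dot\xi\bar\omega.$$
Differentiate $\nabla h_0$ along $v$ and pair with $v$. The mixed terms cancel, leaving
$$\langle\nabla^2h_0\,v,v\rangle=|\omega|^2|\dot\xi|^2+\langle\Sigma_\xi\dot\omega,\dot\omega\rangle. \tag{16}$$
So we can define a local norm and a vector field on $D$ by
$$|v|_x^2=\frac{\langle\nabla^2h_0(x)v,v\rangle}{|\omega|^2}=|\dot\xi|^2+\langle\sigma\dot w+\zeta\bar{\dot w},\dot w\rangle,\qquad V=-|\omega|^2(\nabla^2h_0)^{-1}\nabla\log F.$$
The field $V$ is the negative gradient of $\log F$ in this metric.

**Lemma 5.** *For large $c$ there are a disc $\Delta=\{|\zeta-\zeta_*|\le\rho\}\subset\{|\zeta-i|\le1/2\}$ and $c_0>0$ with the following property. Put $\psi=|\zeta-\zeta_*|^2$. On the tube $\mathcal T=\{x\in D:\zeta\in\Delta\}$,*
$$d\ell(V)\le-c_0,\qquad d\phi(V)\ge c_0,\qquad\text{and}\qquad d\psi(V)\le-c_0\ \text{ wherever }\psi\ge\rho^2/4. \tag{17}$$

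*Proof.* All asymptotics in this proof are for $c\to\infty$. With $\chi=1+(\zeta-|\zeta|^2)/c$ we have $r=c\chi\omega$. Hence
$$\log F=k\log c+k\ell+B(\zeta),\qquad B(\zeta)=\tfrac k2\log\big(36|\chi|^2+|\zeta\bar\chi-i\chi|^2\big).$$
The function $B$ is smooth in $(\zeta,1/c)$ near $(i,0)$. At $1/c=0$ it equals $\frac k2\log(36+|\zeta-i|^2)$, which has a minimum at $i$ with Hessian $\frac k{36}I$. By the implicit function theorem, $B$ has a critical point $\zeta_*=i+o(1)$. Take $\rho=c^{-3/2}$. On $\Delta$, for large $c$,
$$\nabla B=O(c^{-3/2}),\qquad\langle\nabla B,\zeta-\zeta_*\rangle\ge\tfrac k{72}|\zeta-\zeta_*|^2.$$

Since $\dot\zeta=e^{-2i\phi}\dot\xi-2i\zeta\dot\phi$, we have
$$d\log F(v)=\langle e^{2i\phi}\nabla B,\dot\xi\rangle+\langle G,\dot w\rangle,\qquad G=k-2i\langle\nabla B,i\zeta\rangle.$$
So the components of $V$ satisfy $\dot\xi=-e^{2i\phi}\nabla B$ and $\sigma\dot w+\zeta\bar{\dot w}=-G$. Solving the second equation gives
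$$\dot w=-\frac{\sigma G-\zeta\bar G}{\sigma^2-|\zeta|^2}.$$
Here $\sigma=c+O(1)$ is real, $\operatorname{Im}(\sigma G)=O(c^{-1/2})$, and $\zeta\bar G=ik+o(1)$. Uniformly on $\mathcal T$, therefore,
$$\dot\ell=-\frac{k+o(1)}c,\qquad\dot\phi=\frac{k+o(1)}{c^2},\qquad\dot\zeta=-\nabla B+O(c^{-2}).$$
Where $|\zeta-\zeta_*|\ge\rho/2$, it follows that
$$\dot\psi\le2|\zeta-\zeta_*|\big(-\tfrac k{144}c^{-3/2}+O(c^{-2})\big).$$
This proves (17) for large $c$. ∎

Fix such a $c$.

### 4.3 Estimates that are uniform as $\omega\to0$

Put
$$\mathcal T_0=\{x\in\mathcal T:|\omega|\le1/(2c)\},\qquad H=\kappa\nabla^2h_0,\qquad\eta=\varepsilon F/|\omega|^2.$$
Then $-\kappa\varepsilon\nabla F=\eta HV$. On $\mathcal T_0$ we have $|\xi|\le3/2$ and $|r|\le(c+\frac14)/(2c)$, so the closure of $\mathcal T_0$ lies in the interior of $X$. By (16) and the formula for $\log F$, there is $C_0$ such that on $\mathcal T_0$
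$$\frac{\kappa|\omega|^2}{C_0}I\preceq H\preceq C_0\kappa I,\qquad\frac{\varepsilon|\omega|^{k-2}}{C_0}\le\eta\le C_0\varepsilon|\omega|^{k-2}. \tag{18}$$
In particular, $\|v\|\le\sqrt{C_0}\,|v|_x$.

Consider the linear maps $(\xi,r)\mapsto(e^{2it}\xi,se^{it}r)$, where $s>0$ and $t\in\mathbb R$. They multiply $\omega$, $h_0$ and $F$ by $se^{it}$, $s^2$ and $s^k$, respectively. Hence they preserve $\zeta$, the local metric and the field $V$, and they shift $\ell$ and $\phi$ by constants. Each point of $\mathcal T$ is carried by one of them into the compact set $\{\omega=1,\ \zeta\in\Delta\}\subset D$.

Apply Taylor's theorem near this compact set and transport the result back. We obtain the following estimates, uniformly for $x\in\mathcal T_0$ and $x'=x+v$ with $|v|_x$ small. Vectors and operators are measured in $|\cdot|_x$:
$$\begin{gathered}
|\cdot|_{x'}=(1+O(|v|_x))\,|\cdot|_x,\qquad\eta(x')=(1+O(|v|_x))\,\eta(x),\\
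V(x')=V(x)+O(|v|_x),\qquad H(x)^{-1}H(x')=I+O(|v|_x).
\end{gathered}\tag{19}$$
Such points $x'$ lie in the interior of $X$, and (19) implies
$$\begin{aligned}
H(x)^{-1}\big(\nabla h(x')-\nabla h(x)\big)&=v+O(|v|_x^2),\\
-\kappa\varepsilon H(x)^{-1}\nabla F(x')&=\eta(x)\big(V(x)+O(|v|_x)\big).
\end{aligned}\tag{20}$$
The same argument shows that $\Lambda=\sup_{\mathcal T}|V(x)|_x$ is finite. It also shows that $\ell,\phi,\psi$ have uniformly bounded differentials in the local norm, with first-order Taylor remainders $O(|v|_x^2)$.

Choose $\delta\in(0,1)$ so that (17) holds with $c_0/2$ in place of $c_0$ when $V(x)$ is replaced by any $v$ with $|v-V(x)|_x\le\delta$.

Next choose $\kappa$ so small that, for every eigenvalue $\lambda$ of $H$ on $\mathcal T_0$ and every $\gamma\ge\underline\gamma$,
$$s=\frac{m\lambda}{1+m\lambda}\quad\text{and}\quad t=\frac{\gamma\lambda}{1+\gamma\lambda}\qquad\text{satisfy}\qquad s\le\frac\delta{2\Lambda},\quad s^2\le\frac t{20}. \tag{21}$$
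This is possible because $\lambda\le C_0\kappa$ and $s^2/t\le m^2\lambda(\lambda+1/\underline\gamma)$.

Put $S=mH(I+mH)^{-1}$. A Euclidean orthogonal eigenbasis of $H(x)$ is also orthogonal for $|\cdot|_x$. So a function of $H(x)$ has the same operator norm in both norms. By the resolvent identity and (19),
$$S(x')-S(x)=S(x)\big(H(x)^{-1}H(x')-I\big)(I+mH(x'))^{-1}=O(|v|_x). \tag{22}$$

### 4.4 One step of the algorithm

Consider a run as in (iii). Put $q_0=0$ and $q_n=m(y_n-y_{n-1})$ for $n\ge1$. The dual update says that $y_n\in\partial h(x_n-q_n)$.

A subscript $n$ on $H,S,V,\eta,\omega,\ell,\phi,\psi$ denotes evaluation at $x_n$. Let $T_n=\gamma_nH_n(I+\gamma_nH_n)^{-1}$, and let $t_n$ be its smallest eigenvalue. By (18) and $k\ge4$, there is $C_1$ independent of $\varepsilon$ such that, when $x_n\in\mathcal T_0$,
$$t_n\ge|\omega_n|^2/C_1,\qquad\eta_n\le C_1\varepsilon t_n. \tag{23}$$
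We measure the deviation from the flow by
$$e_n=\frac{d_n}{\eta_n}-(I-S_n)V_n,\qquad f_n=\frac{q_n}{\eta_n}-S_nV_n,\qquad R_n=\big(|e_n|_{x_n}^2+4|f_n|_{x_n}^2\big)^{1/2}.$$

**Lemma 6.** *For each $\bar R>0$ there is $\bar C$ such that the following holds for all sufficiently small $\varepsilon$. If $x_n\in\mathcal T_0$ and $R_n\le\bar R$, then $x_{n+1}\in D$ and*
$$R_{n+1}\le R_n^+,\qquad\big|d_{n+1}/\eta_n-V_n\big|_{x_n}\le R_n^++\delta/2,$$
*where*
$$R_n^+=(1-t_n/4)R_n+2\Lambda(1-a_n)(1-t_n)+\bar C\varepsilon t_n.$$

*Proof.* We use the norm at $x_n$ and drop the index on $H,S,T,V,\eta$. Implied constants may depend on $\bar R$, but not on $\varepsilon,n,a_n,\gamma_n$. Both $d_n$ and $q_n$ have norm at most $(\bar R+\Lambda)\eta=O(\varepsilon)$. In particular, $y_n=\nabla h(x_n-q_n)$.

A vector $d$ with $x_n+d$ in the interior of $X$ equals $d_{n+1}$ exactly when
$$d-a_nd_n+\gamma_n\big[\nabla h(x_n+d)-\nabla h(x_n-q_n)+\kappa\varepsilon\nabla F(x_n+d)\big]=0.$$
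On the ball of radius $(2\bar R+3\Lambda+1)\eta$, (20) turns this equation into
$$d=a_n(I-T)d_n+T\big(\eta V-q_n+\mathcal E(d)\big),$$
where $\mathcal E$ is continuous and $\mathcal E(d)=O(\eta^2)$. The operators $T$ and $I-T$ have norm at most one. So for small $\varepsilon$ the right side maps the ball into itself. Brouwer's theorem gives a solution in the ball, and uniqueness of the proximal point identifies it with $d_{n+1}$. Thus
$$d_{n+1}=a_n(I-T)d_n+T(\eta V-q_n)+O(\eta^2).$$

Similarly, consider the equation
$$q=m\big[\nabla h(x_{n+1}-q)-\nabla h(x_n-q_n)\big].$$
By (20) it has the form $q=S(d_{n+1}+q_n+\mathcal E'(q))$, where $\mathcal E'$ is continuous and $O(\eta^2)$ on the ball of radius $(3\bar R+4\Lambda+2)\eta$. It therefore has a solution $q$ in that ball. The point $y=\nabla h(x_{n+1}-q)$ satisfies $x_{n+1}-m(y-y_n)\in\partial h^*(y)$. This inclusion determines $y_{n+1}$ uniquely; for $m=0$ this is because $h$ is differentiable at $x_{n+1}$. Hence $q=q_{n+1}$, and
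$$q_{n+1}=S(d_{n+1}+q_n)+O(\eta^2).$$

Put
$$e^+=d_{n+1}/\eta-(I-S)V,\qquad f^+=q_{n+1}/\eta-SV.$$
The two formulas above give
$$\begin{pmatrix}e^+\\2f^+\end{pmatrix}=\begin{pmatrix}I-T&-T/2\\2S(I-T)&S(I-T)\end{pmatrix}\begin{pmatrix}a_ne_n-(1-a_n)(I-S)V\\2f_n\end{pmatrix}+O(\eta).$$
In an eigenbasis of $H$, the matrix splits into $2\times2$ blocks. By (21), each block has squared Frobenius norm at most
$$(1-t)^2+t^2/4+5s^2\le1-t/2,$$
and its first column has norm at most $2(1-t)$. Therefore
$$\big(|e^+|^2+4|f^+|^2\big)^{1/2}\le(1-t_n/4)R_n+2\Lambda(1-a_n)(1-t_n)+O(\eta).$$
Since $|d_{n+1}|=O(\eta)$, (19) and (22) show that $R_{n+1}$ differs from the left side by $O(\eta)$. Also $d_{n+1}/\eta-V=e^+-SV$, and $|SV|\le\delta/2$ by (21). The bound $\eta\le C_1\varepsilon t_n$ from (23) completes the proof. ∎

### 4.5 Proof of (iii)

Let
$$\mathcal O=\{x\in D:\ |\zeta-\zeta_*|<\rho/2,\ \ 1/(8c)<|\omega|<1/(4c)\}.$$
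Since $d_0=q_0=0$, we have $R_0\le3\Lambda$.

Suppose $x_n\in\mathcal T_0$, and let $\lambda_n$ be the smallest eigenvalue of $H_n$. By (5), (18) and $(k-2)p=2$,
$$(1-a_n)(1-t_n)=t_n\frac{1-a_n}{\gamma_n\lambda_n}\le\frac{C_0M}\kappa\,t_n\Big(\frac{|\omega_n|^{2-k}}{n+1}\Big)^p.$$
So there is $\beta>0$, independent of $\varepsilon$, such that
$$|\omega_n|^{2-k}\le\beta(n+1)\quad\Longrightarrow\quad2\Lambda(1-a_n)(1-t_n)\le\delta t_n/32. \tag{24}$$

Make the following choices in order.

1. Choose an integer $N\ge1$ with $(8c)^{k-2}\le\beta N/2$.
2. Put $\bar R=3\Lambda+N(2\Lambda+1)$, and take $\bar C$ from Lemma 6.
3. Put $t_*=(16c)^{-2}/C_1$, and choose $N_1\ge N$ with $(1-t_*/4)^{N_1-N}\bar R\le\delta/4$.
4. Take $\varepsilon$ small in terms of all these constants. In particular, require that Lemma 6 applies and that $\bar C\varepsilon\le\delta/32$.

We prove by induction that $x_n\in\mathcal T_0$ and $R_n\le\bar R$ for all $n$. Assume that this holds up to index $n$.

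For $j\le n$, Lemma 6 gives $|d_{j+1}|_{x_j}=O(\eta_j)$. So $\ell,\phi,\psi$ change by $O(\eta_j)$ in that step. By (18), $|\omega_{j+1}|^{2-k}\le|\omega_j|^{2-k}+O(\varepsilon)$. For small $\varepsilon$ we obtain
$$|\omega_j|^{2-k}\le(8c)^{k-2}+\beta j/2\qquad(j\le n+1). \tag{25}$$

*The bound on $R_{n+1}$.* For $j\le n$ with $j<N$, Lemma 6 gives $R_{j+1}\le R_j+2\Lambda+1$. For $N\le j\le n$, (24) and (25) give
$$R_{j+1}-\delta/4\le R_j^+-\delta/4\le(1-t_j/4)(R_j-\delta/4). \tag{26}$$
These bounds imply $R_{n+1}\le\bar R$.

*The position of $x_{n+1}$ when $n<N_1$.* The total change in $\ell$ and $\psi$ up to index $n+1$ is $O(N_1\varepsilon)$. Hence $x_{n+1}\in\mathcal T_0$ and $|\omega_{n+1}|\ge1/(16c)$.

*The position of $x_{n+1}$ when $n\ge N_1$.* The previous case and (23) show that $t_j\ge t_*$ for $j\le N_1$. By (26), $R_{N_1}\le\delta/2$, and then $R_j^+\le\delta/2$ for $N_1\le j\le n$. Lemma 6 gives
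$$|d_{n+1}/\eta_n-V_n|_{x_n}\le\delta.$$
By the choice of $\delta$ and the uniform Taylor estimates, for small $\varepsilon$,
$$\ell_{n+1}\le\ell_n-c_0\eta_n/4,\qquad\phi_{n+1}\ge\phi_n+c_0\eta_n/4. \tag{27}$$
Likewise, $\psi_{n+1}\le\psi_n$ if $\psi_n\ge\rho^2/4$. Otherwise $\psi_{n+1}\le\rho^2/4+O(\varepsilon)\le\rho^2$. Hence $x_{n+1}\in\mathcal T_0$.

All smallness conditions on $\varepsilon$ were independent of $n$, so the induction is complete.

The run is bounded because $x_n$ and $x_n-q_n$ lie in $X$ and $y_n=\nabla h(x_n-q_n)$. By (18) and (25), $\sum\eta_n=\infty$. So (27) gives $\omega_n\to0$ and $\phi_n\to\infty$, while $\phi_{n+1}-\phi_n=O(\eta_n)\to0$. Every point of the unit circle is therefore a cluster point of $e^{2i\phi_n}$.

Finally, the first component $\xi_n$ of $x_n$ satisfies $|\xi_n-ie^{2i\phi_n}|\le1/2$. So $(\xi_n)$ has a cluster point within $1/2$ of $i$ and another within $1/2$ of $-i$. Hence $(x_n)$ does not converge. ∎

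## 5. The condition $\alpha>1$ is sharp

The following example is a discrete counterpart of the necessary condition of Cabot, Engler and Gadat [8].

Let $g$ be the indicator function of the closed unit disc in $\mathbb C$, let $\varphi=h=0$, and take $y_0=0$. Then $y_n\equiv0$ and $\Phi$ is an indicator function, so it has every exponent. Take constant steps and $a_n=(n+1)/(n+2)$, so that $\alpha=1$. Start from $x_{-1}=1$ and $x_0=e^{i\delta_0}$, where $0<\delta_0<\pi/2$.

By induction, $|u_n|\ge1$ and $x_{n+1}=x_ne^{i\delta_{n+1}}$, where $0<\delta_{n+1}\le\delta_n$ and
$$\tan\delta_{n+1}=\frac{a_n\sin\delta_n}{1+a_n(1-\cos\delta_n)}.$$
Thus $\delta_{n+1}=a_n\delta_n(1+O(\delta_n^2))$. If $\sum\delta_n$ were finite, then $\delta_n$ would be bounded below by a positive multiple of $\prod_{j<n}a_j=1/(n+1)$, a contradiction. So $(x_n)$ winds around the circle forever, and Theorem 1(b) fails for $\alpha=1$.
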